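\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\dd}{\mathfrak d}

\begin{document}
\title{Populations whose common lineages are eventually periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many infinite gendered populations such that the only gender sequences occurring along infinite lineages in two different ones are the eventually periodic sequences. We show that an $F_\sigma$ set of sequences is represented in every population if and only if it contains a subshift, up to tail equivalence. We also answer Alexander's question about universal populations: for each avoidable sequence, the least size of a universal family of populations avoiding it is the dominating number $\dd$.
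\end{abstract}

\maketitle

\section{Introduction}

Imagine a species that starts from finitely many founders and never dies out. Everybody other than a founder has a mother and a father, nobody has infinitely many children, and generations may overlap. As we follow an infinite line of descent and write down the genders that we meet, we obtain an infinite word in two letters. Which words are sure to appear, however the family tree is arranged? Given a whole collection of words, when is one of them sure to appear? And if a word can be kept out, is there a largest family tree that keeps it out?

The family tree will be a \emph{population} $P$ (Definition \ref{def:population}), and we write $L(P)$ for the set of words that it produces. Populations were introduced by Alexander in connection with the species problem in biology \cite{Ale13a,Ale13b}. He called a sequence \emph{biologically unavoidable} if it lies in $L(P)$ for every $P$. Extending K\"onig's lemma, he proved that eventually periodic sequences are unavoidable, and using examples due to Carlson and Hunts he found sequences that are not. In \cite[Section 6]{Ale13a} he asked what the unavoidable sequences are. He also asked to what extent the populations avoiding a given sequence have universal members, in analogy with the universal graphs of Cherlin and Shelah \cite{CS07}.

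For the first of these questions, we recall an informally circulated note, for which we cannot give a reliable reference. Given one sequence that is not eventually periodic, it builds a population on $\N$, with edges into $n$ from $n-1$ and $n-2$, tailored to avoid that sequence. We do not use that construction, and we claim no priority for the statement about a single sequence.

Here we show that the population need not be tailored at all. Theorem \ref{thm:family} gives continuum many populations, any two of which share only the eventually periodic sequences. Thus two fixed populations detect every avoidable sequence, and a set of fewer than $2^{\aleph_0}$ sequences can be avoided all at once unless one of its members is eventually periodic. Larger sets face a new obstruction, since every population realizes a point of every subshift. In Theorem \ref{thm:fsigma} we prove that for $F_\sigma$ sets this is the only obstruction. For $G_\delta$ sets it is not (Proposition \ref{prop:disjunctive}).

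The question about universality is answered in Theorem \ref{thm:universal}. The non-existence of a single population containing all the others as subgraphs is to be expected from de Bruijn's argument for locally finite graphs (see \cite{Rad64}), and may have been observed informally. Following Komj\'ath and Pach \cite{KP91}, we ask for the least size of a universal \emph{family}. For every avoidable sequence this is the dominating number $\dd$. The answer is the same for induced embeddings, embeddings, homomorphisms, and inclusion of the sets $L(P)$. Alexander's remaining question, which asks for an ordinal characterization of the populations realizing a sequence, is not treated here.

\section{Sequences and populations}

We begin by fixing our terminology and recording a few elementary facts.

\subsection{Sequences}
Let $\N=\{0,1,2,\ldots\}$. Fix a finite set $A$ of \emph{genders}, with $k=|A|\ge2$. Let $X=A^\N$, with the product topology, and let $\sigma$ be the left shift. We write $x_{[a,b)}$ for the word $x_a\cdots x_{b-1}$, and call such a word a \emph{factor} of $x$. We say that $x$ has \emph{period} $p\ge 1$ on $[a,b)$ if $x_m=x_{m-p}$ whenever $a+p\le m<b$. The set of eventually periodic sequences is denoted by $\EP$.

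\begin{definition}
Two sequences $x$ and $y$ are \emph{tail equivalent} if $\sigma^ix=\sigma^jy$ for some $i,j\in\N$. The \emph{saturation} of $S\subset X$ is
\[
[S]=\bigcup_{i,j\in\N}\sigma^{-i}\sigma^jS .
\]
\end{definition}

We abbreviate $[\{x\}]$ to $[x]$. Since $X$ is compact, its $F_\sigma$ subsets are the countable unions of compact sets. Hence $[S]$ is $F_\sigma$ whenever $S$ is.

A \emph{subshift} is a non-empty closed set $Y\subset X$ with $\sigma Y\subset Y$. Every subshift contains a minimal one, and in a minimal subshift each orbit visits each non-empty relatively open set infinitely often.

\subsection{Populations}

\begin{definition}[\cite{Ale13a}]\label{def:population}
A \emph{population} is an infinite directed graph $P=(V,E)$, in which each edge has a gender in $A$ and each vertex has a real \emph{birthdate}, subject to the conditions below. If $(u,v)\in E$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. A \emph{root} is a vertex without parents.
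\begin{enumerate}[(i)]
\item There are finitely many roots.
\item Each vertex has finitely many children.
\item Parents are born strictly before their children, and only finitely many vertices are born before any given date.
\item Each vertex that is not a root has an incoming edge of every gender.
\end{enumerate}
We call $P$ \emph{vertex-gendered} if its vertices also have genders, and each edge has the gender of its source.
\end{definition}

By (iii), $V$ is countable, a path never repeats a vertex, and any path can be extended backwards until it starts at a root. The \emph{label} of a path is the sequence of genders of its edges. Let $L(P,v)$ be the set of labels of infinite paths starting at $v$, and let
\[
L(P)=\bigcup_{v\in V}L(P,v).
\]
By (ii) and K\"onig's lemma, $x\in L(P,v)$ if and only if every prefix of $x$ labels a path from $v$. So $L(P,v)$ is compact and $L(P)$ is $F_\sigma$. Clearly $\sigma L(P)\subset L(P)$.

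\begin{definition}
A population $P$ \emph{realizes} $x$ if $x\in L(P)$, and it \emph{avoids} a set $S\subset X$ if $L(P)\cap S=\emptyset$. A set is \emph{avoidable} if some population avoids it, and \emph{unavoidable} otherwise. We apply these terms to a sequence $s$ by taking $S=\{s\}$.
\end{definition}

For periodic orbits, the second part of the next lemma is due to Alexander \cite{Ale13a}, and our proof extends his.

\begin{lemma}\label{lem:basic}
Let $P$ be a population.
\begin{enumerate}[(a)]
\item For each $n$, all but finitely many vertices $v$ have the property that every word of length $n$ labels a path ending at $v$.
\item $L(P)$ meets every subshift.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting at $v$, we can read any word from right to left, moving at each step along an incoming edge of the required gender, unless we arrive at a root first. Only finitely many vertices can be reached from a root in fewer than $n$ steps. This proves (a).

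Let $Y$ be a subshift and let $y\in Y$. The paths ending at a given vertex $v$ have bounded length. Reading a longer prefix of $y$ backwards from $v$, we obtain a path from a root to $v$ whose label is a factor of $y$. So infinitely many paths from roots are labelled by factors of $y$. They form a finite union of finitely branching trees, and K\"onig's lemma gives an infinite path all of whose initial segments are labelled by factors of $y$. Its label lies in $Y$.
\end{proof}

\section{The unavoidability of certain sets in $X$}

We first note that $L(P)$ is always large. Give $X$ the metric in which two sequences that first differ at position $n$ are at distance $k^{-n}$, so that $X$ has Hausdorff dimension $1$. The counting argument below is a standard one for avoiding a sparse list of words; compare \cite{Mil12}.

\begin{proposition}\label{prop:dimension}
For every population $P$, the set $L(P)$ has Hausdorff dimension $1$.
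\end{proposition}

\begin{proof}
Suppose that the dimension is less than some $\gamma<1$, and put $\lambda=k^\gamma$. Then there is a set $\mathcal W$ of non-empty words such that every member of $L(P)$ has a prefix in $\mathcal W$, and
\[
\sum_{w\in\mathcal W}\lambda^{1-|w|}\le k-\lambda .
\]
Let $a_n$ count the words of length $n$ with no factor in $\mathcal W$, so that $a_0=1$. If $a_{m+1}\ge\lambda a_m$ for all $m<n$, then
\[
a_{n+1}\ge ka_n-\sum_{w\in\mathcal W,\ |w|\le n+1}a_{n+1-|w|}
\ge a_n\Big(k-\sum_{w\in\mathcal W}\lambda^{1-|w|}\Big)\ge\lambda a_n .
\]
Hence $a_n>0$ for all $n$. By compactness, the sequences with no factor in $\mathcal W$ form a subshift. It misses $L(P)$, contrary to Lemma \ref{lem:basic}.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm:fsigma}
Let $S\subset X$ be an $F_\sigma$ set. If $[S]$ contains a subshift, then $S$ is unavoidable. If $[S]$ contains no subshift, then there is a vertex-gendered population that avoids all of $[S]$.
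\end{theorem}

To see how such a population is built, think of a genealogist who climbs from an individual towards the roots, along genders dictated by an opponent. She remembers the last few genders that she has read, and waits for them to form a word from a prescribed list. When they do, she passes to an earlier era, which has its own list. If the opponent cannot keep her waiting for ever, each era needs only finitely many vertices. Read forwards, a lineage must then begin each era with a word from that era's list. The next lemma makes this precise.

Say that $W\subset X$ has \emph{gap} $g$ if for every $x\in X$ there is an $i$ with $0\le i<g$ and $\sigma^ix\in W$.

\begin{lemma}\label{lem:construction}
For $n\ge1$, let $W_n\subset X$ be a clopen set with gap $g_n$, and let $G_n=g_1+\cdots+g_{n-1}$, with $G_1=0$. There is a vertex-gendered population $P$ such that every $x\in L(P)$ is a shift of a sequence $y$ for which there are times $0=t_1<t_2<\cdots$ with
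\begin{equation}\label{eq:times}
t_n\le G_n\quad\text{and}\quad\sigma^{t_n}y\in W_n\qquad\text{for all }n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $1\le\ell_1\le\ell_2\le\cdots$ so that membership of $W_n$ depends only on the first $\ell_n$ symbols. The vertices of \emph{era} $n$ are the triples
\[
(n,i,z_{[0,\ell_n)}),\quad\text{where } i\ge1,\ z\in X,\text{ and }\sigma^jz\notin W_n\text{ for }1\le j<i.
\]
The gap condition, applied to $\sigma z$, forces $i\le g_n$. So each era is finite, and it is non-empty because we may take $i=1$. Call a vertex $(n,i,u)$ \emph{marked} if the sequences beginning with $u$ lie in $W_n$. Its gender is the first letter of $u$, and its birthdate is $n+1/i$.

The marked vertices of era $1$ are the roots. Every other vertex $(n,i,u)$ has one parent of each gender $a$, namely
\[
\begin{cases}
\big(n,\ i+1,\ (au)_{[0,\ell_n)}\big)&\text{if $(n,i,u)$ is unmarked},\\
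\big(n-1,\ 1,\ (au)_{[0,\ell_{n-1})}\big)&\text{if $(n,i,u)$ is marked}.
\end{cases}
\]
If $z$ witnesses that $(n,i,u)$ is a vertex, then $az$ does the same for this parent. Parents are born before their children, and the children of a vertex of era $n$ lie in eras $n$ and $n+1$. Thus we have a vertex-gendered population $P$.

Extend an infinite path labelled $x$ backwards to a root. Let $v_0,v_1,\ldots$ be the resulting path, let $y$ be its label, and let $u^t$ be the word carried by $v_t$. By construction, $u^t$ is a prefix of $y_tu^{t+1}$. Induction on $j$, for all $t$ at once, gives $u^t_j=y_{t+j}$ whenever $j<|u^t|$. In other words, $u^t$ is a prefix of $\sigma^ty$.

Within an era, the counter $i$ drops by one at each step of the path. The path therefore has at most $g_n$ vertices in era $n$, after which it enters era $n+1$ at a marked vertex. If $t_n$ is the time of its first vertex in era $n$, then \eqref{eq:times} holds.
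\end{proof}

It will matter in Section \ref{sec:family} that the bound $G_n$ depends only on the gaps, and not on the lengths $\ell_n$.

\begin{proof}[Proof of Theorem \ref{thm:fsigma}]
Suppose that $[S]$ contains a subshift $Y$, which we may take to be minimal. By the Baire category theorem there are a compact set $C\subset S$, integers $i,j\ge 0$, and a non-empty relatively open set $O\subset Y$ such that $\sigma^iO\subset\sigma^jC$.

Let $P$ be any population. By Lemma \ref{lem:basic}(b), some $y\in Y$ labels a path $v_0,v_1,\ldots$ in $P$. We have $\sigma^my\in O$ for infinitely many $m$. By Lemma \ref{lem:basic}(a), we can choose such an $m$ so that every word of length $j$ labels a path ending at $v_{m+i}$. Take $z\in C$ with $\sigma^jz=\sigma^{m+i}y$. A path labelled $z_{[0,j)}$ ending at $v_{m+i}$, followed by the rest of our infinite path, has label $z$. So $P$ does not avoid $S$.

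Now suppose that $[S]$ contains no subshift, and write $[S]$ as a union of compact sets $C_1,C_2,\ldots$. We choose clopen sets $W_n$ and gaps $g_n$ inductively. Once $g_1,\ldots,g_{n-1}$ are known, so is $G_n$, and
\[
D_n=\bigcup_{t=0}^{G_n}\sigma^tC_n
\]
is a compact subset of $[S]$. No orbit stays in $D_n$, as its closure would be a subshift in $[S]$. Hence the sets $\sigma^{-i}B$, where $i\in\N$ and $B$ is a cylinder disjoint from $D_n$, cover $X$. Pass to a finite subcover, and let $W_n$ be the union of the cylinders $B$ that occur in it. Then $W_n$ is clopen, is disjoint from $D_n$, and has some gap $g_n$.

Let $P$ be given by Lemma \ref{lem:construction}. If $x\in L(P)\cap[S]$, then the corresponding sequence $y$ lies in $[S]$, and so in some $C_n$. But then \eqref{eq:times} gives $\sigma^{t_n}y\in D_n\cap W_n$, which is impossible.
\end{proof}

\begin{example}\label{ex:periodic}
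If $s\in\EP$, then $[s]$ contains a periodic orbit, and we recover Alexander's theorem that $\EP\subset L(P)$ for every $P$. The orbit closure of the Thue--Morse sequence is a compact unavoidable set that contains no eventually periodic sequence.
\end{example}

\begin{corollary}\label{cor:ideal}
A countable union of avoidable $F_\sigma$ sets is avoidable.
\end{corollary}

\begin{proof}
If $\bigcup_nS_n$ is unavoidable, then $\bigcup_n[S_n]$ contains a minimal subshift $Y$. By the Baire category theorem, some $[S_n]$ contains a non-empty relatively open subset of $Y$. Every orbit in $Y$ visits this subset, so $Y\subset[S_n]$ and $S_n$ is unavoidable.
\end{proof}

Theorem \ref{thm:fsigma} does not extend to $G_\delta$ sets. Call a sequence \emph{disjunctive} if every finite word is one of its factors. The disjunctive sequences form a $G_\delta$ set that equals its saturation. It contains no subshift, because the only subshift with a disjunctive point is $X$. In the proof below, the minimal ancestral sets are taken from Alexander's work on species \cite{Ale13b}.

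\begin{proposition}\label{prop:disjunctive}
Every population realizes a disjunctive sequence.
\end{proposition}

\begin{proof}
Call a set of vertices \emph{ancestral} if it contains all parents of its members. Let $V_n$ be the finite set of vertices at distance exactly $n$ from the set of roots. An ancestral set is infinite if and only if it meets every $V_n$. So the intersection of a chain of infinite ancestral sets is infinite, and Zorn's lemma gives a minimal infinite ancestral set $H$.

Let $v\in H$. The members of $H$ that cannot be reached from $v$ form an ancestral set $H'$ that omits $v$, so $H'$ is finite. Given a word $w$, use Lemma \ref{lem:basic}(a) to choose $v'\in H$ that is the end of a path labelled $w$, and that cannot be reached from $H'$ in $|w|$ steps. This path starts in $H\setminus H'$. Hence there is a path from $v$ to $v'$ whose label ends in $w$. Repeating this step for each finite word in turn gives the required infinite path.
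\end{proof}

\section{Populations that have almost nothing in common}\label{sec:family}

\subsection{Markers and an uncountable family}
By Example \ref{ex:periodic} and Proposition \ref{prop:dimension}, each set $L(P)$ contains $\EP$ and has full dimension. We now show that these sets can nevertheless be disjoint outside $\EP$.

\begin{theorem}\label{thm:family}
There are vertex-gendered populations $P_\alpha$, $\alpha\in\{0,1\}^\N$, such that
\[
L(P_\alpha)\cap L(P_\beta)=[L(P_\alpha)]\cap[L(P_\beta)]=\EP\qquad\text{whenever }\alpha\ne\beta.
\]
\end{theorem}

The plan is to read a clock from the sequence itself, and to make different populations begin their $n$th eras at different readings of the $n$th clock. No such clock can work on a long stretch of small period. A sequence shared by two populations must therefore have such a stretch in every late era, and we arrange that consecutive stretches overlap. We need two standard tools.

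\begin{lemma}\label{lem:glue}
Suppose that $x$ has period $p$ on $[a,b)$ and period $q$ on $[a',b')$, where $a\le a'$, $b\le b'$ and $b-a'\ge p+q$. Then $x$ has period $p$ on $[a,b')$.
\end{lemma}

\begin{proof}
Let $b\le m<b'$, and suppose inductively that $x$ has period $p$ on $[a,m)$. Since $m-p-q\ge a'$, we have $x_m=x_{m-q}=x_{m-q-p}=x_{m-p}$.
\end{proof}

The second tool is a one-sided form of Krieger's marker lemma \cite{Kri82}; see also \cite[Section 10.1]{LM95}. We include the usual proof.

\begin{lemma}\label{lem:marker}
For each $K\ge2$ there are a clopen set $M\subset X$ and an integer $c\ge0$ with the following properties.
\begin{enumerate}[(a)]
\item If $x\in M$, then $\sigma^ix\notin M$ for $0<i<K$.
\item If $T\ge2K$ and $\sigma^ix\notin M$ for $0\le i<T$, then $x$ has a period less than $K$ on $[c,c+T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start in $A^\Z$. List the words of length $2K$ having no period less than $K$ as $w_1,\ldots,w_J$, and let $B_j=\{z\in A^\Z:z_{[0,2K)}=w_j\}$. Then $B_j\cap\sigma^iB_j=\emptyset$ for $0<i<K$. Put $F_0=\emptyset$ and
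\[
F_j=F_{j-1}\cup\Big(B_j\setminus\bigcup_{|i|<K}\sigma^iF_{j-1}\Big).
\]
The set $F=F_J$ is clopen. By induction it is disjoint from $\sigma^iF$ for $0<i<K$, and every $B_j$ is contained in $\bigcup_{|i|<K}\sigma^iF$.

Choose $b$ so that membership of $F$ depends only on the coordinates in $[-b,b]$. For $x\in X$, take any $z\in A^\Z$ with $z_m=x_{m+b}$ for $m\ge-b$, and declare that $x\in M$ if $z\in F$. For $i\ge 0$ we have $\sigma^ix\in M$ exactly when $\sigma^iz\in F$, so (a) holds.

Let $c=b+K-1$. Under the hypothesis of (b), if $0\le m\le T-2K$, then $\sigma^{m+K-1}z$ lies in no $B_j$. That is, $x$ has a period less than $K$ on $[c+m,c+m+2K)$. Consecutive intervals of this form have $2K-1$ positions in common, so (b) follows by repeated use of Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Define $G_1=0$ and, for $n\ge1$,
\[
K_n=(2^n+1)(G_n+1),\qquad g_n=2K_n,\qquad G_{n+1}=G_n+g_n .
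\]
Let $M_n$ and $c_n$ be given by Lemma \ref{lem:marker} with $K=K_n$. Having made all of these choices, put
\[
e_n=\max_{m\le n}(G_m+c_m),\qquad T_n=e_{n+1}+K_n+K_{n+1}.
\]
Then $T_n\ge2K_n>G_n$, and $T_n$ increases to infinity. Our $n$th clock is
\[
\tau_n(x)=\min\{i\ge0:\sigma^ix\in M_n\}\in\N\cup\{\infty\}.
\]
It satisfies $\tau_n(\sigma^dx)=\tau_n(x)-d$ for every integer $d$ with $0\le d\le\tau_n(x)$. For $1\le r\le2^n$, let
\[
W_{n,r}=\{x:\tau_n(x)\ge T_n\}\cup\{x:\tau_n(x)<T_n,\ \tau_n(x)\equiv r(G_n+1)\bmod K_n\}.
\]
This set is clopen, because $\min(\tau_n,T_n)$ is continuous.

We first check that $W_{n,r}$ has gap $g_n$. If $\tau_n(x)=\infty$, then $x\in W_{n,r}$. If $K_n-1\le\tau_n(x)<\infty$, then the numbers $\tau_n(\sigma^ix)$, $0\le i<K_n$, run through all residues modulo $K_n$, so one of these shifts lies in $W_{n,r}$. Finally, if $\tau_n(x)<K_n-1$, then $x'=\sigma^{\tau_n(x)+1}x$ satisfies $\tau_n(x')\ge K_n-1$ by Lemma \ref{lem:marker}(a), and one of the previous cases applies to $x'$. In every case fewer than $2K_n$ shifts are needed.

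Next we claim that, for $r\ne r'$ and $0\le d\le G_n$,
\begin{equation}\label{eq:clash}
x\in W_{n,r}\ \text{ and }\ \sigma^dx\in W_{n,r'}\quad\Longrightarrow\quad\tau_n(x)\ge T_n .
\end{equation}
Suppose instead that $\tau_n(x)<T_n$. As $0<r(G_n+1)<K_n$, we have $\tau_n(x)\ge r(G_n+1)>d$. So $\tau_n(\sigma^dx)=\tau_n(x)-d<T_n$, and
\[
d\equiv(r-r')(G_n+1)\pmod{K_n}.
\]
Since $G_n+1$ divides $K_n$, it divides $d$, and so $d=0$. Then $2^n+1$ divides $r-r'$, which is impossible. This proves \eqref{eq:clash}.

For each $n$, number the binary words of length $n$ from $1$ to $2^n$, and let $r_n(\alpha)$ be the number of $\alpha_{[0,n)}$. Let $P_\alpha$ be the population given by Lemma \ref{lem:construction} for the sets $W_{n,r_n(\alpha)}$ and the gaps $g_n$.

Let $\alpha\ne\beta$, and suppose that $x\in L(P_\alpha)$ and $x'\in L(P_\beta)$ are tail equivalent. In view of Example \ref{ex:periodic}, it is enough to show that $x\in\EP$. Let $y,(t_n)$ and $y',(t_n')$ be the corresponding sequences and times from Lemma \ref{lem:construction}, and choose $i,j$ with $\sigma^iy=\sigma^jy'$. Call this common tail $z$.

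There is an $n_0$ such that for $n\ge n_0$ we have $t_n\ge i$, $t_n'\ge j$ and $r_n(\alpha)\ne r_n(\beta)$. For these $n$, both $t_n-i$ and $t_n'-j$ lie in $[0,G_n]$, and
\[
\sigma^{t_n-i}z\in W_{n,r_n(\alpha)},\qquad\sigma^{t_n'-j}z\in W_{n,r_n(\beta)} .
\]
Let $b_n$ be the smaller of the two exponents. By \eqref{eq:clash}, $\tau_n(\sigma^{b_n}z)\ge T_n$. By Lemma \ref{lem:marker}(b), $z$ has a period $p_n<K_n$ on $[b_n+c_n,b_n+c_n+T_n)$, and hence on the smaller interval $[e_n,T_n)$.

We now show by induction that $z$ has period $p_{n_0}$ on $[e_{n_0},T_n)$ for every $n\ge n_0$. This holds for $n=n_0$. If it holds for $n$, then since
\[
T_n-e_{n+1}=K_n+K_{n+1}\ge p_{n_0}+p_{n+1},
\]
Lemma \ref{lem:glue} shows that it holds for $n+1$. As $T_n\to\infty$, the sequence $z$ is eventually periodic, and so is $x$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $(P_\alpha)$ be the family in Theorem \ref{thm:family}.
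\begin{enumerate}[(a)]
\item Fix $\alpha\ne\beta$. A sequence is unavoidable if and only if both $P_\alpha$ and $P_\beta$ realize it, and this happens if and only if it is eventually periodic.
\item A set of fewer than $2^{\aleph_0}$ sequences is unavoidable if and only if it meets $\EP$.
\item If $\mu$ is a non-atomic Borel probability measure on $X$, then $\mu(L(P_\alpha))=0$ for all but countably many $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every population realizes the countable set $\EP$, while the $2^{\aleph_0}$ Borel sets $L(P_\alpha)\setminus\EP$ are pairwise disjoint. This gives (a). A set of smaller cardinality must miss one of these sets, and only countably many of them can have positive measure, which gives (b) and (c).
\end{proof}

The cardinality in (b) is optimal, by Example \ref{ex:periodic}. Note also that the unavoidable set $X\setminus\EP$ is the union of the two avoidable $G_\delta$ sets $X\setminus L(P_\alpha)$ and $X\setminus L(P_\beta)$. So for $G_\delta$ sets, Corollary \ref{cor:ideal} fails even for unions of two sets.

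\subsection{Universal families of populations}
We turn to the class of all populations that avoid a given sequence. Maps between populations are required to preserve edges and their genders, but not birthdates.

The \emph{dominating number} $\dd$ is the least cardinality of a set $\mathcal D\subset\N^\N$ such that each function in $\N^\N$ is bounded pointwise by a member of $\mathcal D$. It satisfies $\aleph_1\le\dd\le2^{\aleph_0}$; see \cite{Bla10}. A compact subset of $\N^\N$ is bounded by a single function, so at least $\dd$ compact sets are needed to cover $\N^\N$. We shall also use the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Kec95}: a non-empty zero-dimensional Polish space in which every compact set has empty interior is homeomorphic to $\N^\N$.

\begin{theorem}\label{thm:universal}
Let $s\in X\setminus\EP$.
\begin{enumerate}[(a)]
\item There is a family of at most $\dd$ populations avoiding $s$ such that every population avoiding $s$ is isomorphic to an induced subgraph of one of them.
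\item Let $\mathcal U$ be a family of populations avoiding $s$. Suppose that for each vertex-gendered population $P$ avoiding $s$, there is a $U\in\mathcal U$ with $L(P)\subset L(U)$. Then $|\mathcal U|\ge\dd$.
\end{enumerate}
\end{theorem}

A homomorphism from $P$ to $U$ gives $L(P)\subset L(U)$. So the least size of a universal family is exactly $\dd$, in each of the four senses mentioned in the introduction.

\begin{proof}
(a) By listing its vertices in order of birth, we may assume that a population has vertex set $\N$, and that each edge goes from a smaller number to a larger one. Given $f\in\N^\N$, call such a population \emph{$f$-bounded} if every root is at most $f(0)$ and, for every vertex $v$,
\begin{itemize}
\item every child of $v$ is at most $f(v)$, and
\item no path starting at $v$ has label $s_{[0,f(v))}$.
\end{itemize}
By K\"onig's lemma, a population that avoids $s$ is $f$-bounded for some $f$, and it remains so when $f$ is increased. It is therefore enough to construct, for each $f$ that bounds some population, one population $U_f$ that avoids $s$ and contains all $f$-bounded populations as induced subgraphs. We then let $f$ range over a dominating family.

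Write $P|v$ for the gendered graph induced by $P$ on $\{0,\ldots,v\}$. The vertices of $U_f$ are the distinct graphs $P|v$, where $P$ is $f$-bounded and $v\in\N$. The birthdate of $P|v$ is $v$, so each birthdate is shared by finitely many vertices. Whenever $(u,v)$ is an edge of $P$, we join $P|u$ to $P|v$ by an edge of the same gender.

The graph $P|v$ determines both $P|u$, for $u<v$, and the edges entering $v$. Consequently the edges of $U_f$ entering $P|v$ correspond exactly to the edges of $P$ entering $v$. It follows that the roots of $U_f$ are born by date $f(0)$, and that all its other vertices have incoming edges of every gender. The children of a vertex born at date $u$ are born by date $f(u)$, so there are finitely many of them. Thus $U_f$ is a population, and $v\mapsto P|v$ identifies any $f$-bounded $P$ with an induced subgraph of it.

By the same correspondence, a finite path in $U_f$ that ends at $P|v$ is the image of a path in $P$. So no path starting at a vertex born at date $u$ has label $s_{[0,f(u))}$, and $U_f$ avoids $s$.

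(b) We first show that each $x\notin[s]$ is realized by a vertex-gendered population avoiding $s$. By Theorem \ref{thm:family}, some vertex-gendered population $P$ avoids $s$. It has infinitely many vertices of each gender, by conditions (i), (ii) and (iv) of Definition \ref{def:population}. Add new vertices $z_0,z_1,\ldots$, where $z_m$ has gender $x_m$ and is a parent of $z_{m+1}$. Give each $z_m$ one parent of each gender in $P$, using no vertex of $P$ twice. Let the birthdates of the $z_m$ increase to infinity, each being later than the birthdates of its parents.

The result is a vertex-gendered population that realizes $x$. An infinite path in it either stays in $P$, or eventually follows the new vertices and so has its label in $[x]$. In neither case is the label $s$. Hence the sets $L(U)$, $U\in\mathcal U$, cover $X\setminus[s]$.

Now let
\[
Z=X\setminus\bigcup_{i\ge0}\sigma^{-i}\{s\}.
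\]
This is the complement of a countable dense set, so it is a dense $G_\delta$, and in particular a zero-dimensional Polish space. A compact subset of $Z$ with non-empty interior in $Z$ would contain a whole cylinder of $X$, which is impossible. So $Z$ is homeomorphic to $\N^\N$.

Each $L(U)$ is contained in $Z$, since it is closed under the shift and omits $s$. Thus $Z$ is the union of the compact sets $L(U,v)$, where $U\in\mathcal U$ and $v$ is a vertex of $U$, together with the countably many points of $Z\cap[s]$. We conclude that $\dd\le\max(|\mathcal U|,\aleph_0)$. As $\dd$ is uncountable, $|\mathcal U|\ge\dd$.
\end{proof}

If the genders of the vertices are recorded in $P|v$, the construction in (a) stays within the class of vertex-gendered populations. So the least size of a universal family is $\dd$ for that class too.

\end{document}
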